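\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\setenumerate[1]{label=\textup{(\roman*)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\boE}{\mathcal{E}}
\newcommand{\boL}{\mathcal{L}}
\newcommand{\boX}{\mathcal{X}}
\newcommand{\NV}{\mathcal{NE}(\mathbb{R})}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
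\title{Dark solitons of nonlocal Gross--Pitaevskii equations:\\ existence up to the Landau speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The one-dimensional Gross--Pitaevskii equation with a nonlocal potential $\W$ is known to have dark solitons for almost every speed below the Landau speed. We prove existence for \emph{every} such speed when $\wh\W\geq0$ and $\wh\W(\xi)/\xi^3$ is nonincreasing. This covers the Gaussian and nematic potentials with an arbitrary interaction length. The density deficit of these solitons is even and has a positive Fourier transform, and the range of speeds is optimal for such solutions. We also obtain every subsonic speed for all repulsive potentials whose Landau speed equals the speed of sound, and we give a third criterion that involves only the extreme values of $\wh\W$.
\end{abstract}

\noindent{\em Keywords:} Gross--Pitaevskii equation, nonlocal interactions, traveling waves, dark solitons, Landau speed, positive definite functions.

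\section{Introduction}
\subsection{The problem}

A Bose gas with interactions of finite range, or a light beam in a defocusing medium with a nonlocal response, is modeled by the equation
\[
i\partial_t\Psi=\partial_{xx}\Psi+\Psi\big(\W*(1-|\Psi|^2)\big),\quad\text{in }\R\times\R,
\]
with $|\Psi|\to1$ at spatial infinity. The profile of a traveling wave $\Psi=u(x-ct)$, with $c\geq0$, solves
\begin{equation}\label{TW}\tag{$S(\W,c)$}
icu'+u''+u\big(\W*(1-|u|^2)\big)=0,\quad\text{in }\R.
\end{equation}
A \emph{dark soliton} is a nonconstant solution in the energy space
\[
\boE(\R)=\{u\in H^1_{\rm loc}(\R):\ u'\in L^2(\R),\ 1-|u|^2\in L^2(\R)\}.
\]
It is \emph{gray} if it lies in $\NV=\{u\in\boE(\R):\inf|u|>0\}$, and \emph{black} otherwise. We write $\eta=1-|u|^2$ and $\wh f(\xi)=\int_\R e^{-ix\xi}f(x)dx$. Our standing assumption is the one in \cite{dLLM24}:
\begin{enumerate}[label=(H0)]
\item\label{H0} $\W$ is a real, even, finite Borel measure, and $\wh\W(0)=1$.
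\end{enumerate}
The \emph{Landau speed} $c_L=c_L(\W)$ is given by
\[
c_L^2=\inf_{\xi\in\R}\big(\xi^2+2\wh\W(\xi)\big),
\]
whenever this number is positive. It is at most the speed of sound $\sqrt2$. For $\W=\delta_0$ the two speeds agree, and the soliton of speed $c\in[0,\sqrt2)$ has the density deficit
\begin{equation}\label{local}
\boldsymbol\eta_c(x)=\Big(1-\frac{c^2}2\Big)\sech^2\Big(\frac{\sqrt{2-c^2}}2\,x\Big).
\end{equation}

For nonlocal potentials, de Laire and Mennuni \cite{dLM} constructed solitons with prescribed momentum. The problem with prescribed speed was addressed by de Laire and L\'opez-Mart\'inez through the monotonicity trick.

\begin{theorem}[\cite{dLLM22,dLDLM}]\label{thm:ae}
If $c_L>0$, then \eqref{TW} has a dark soliton for almost every $c\in(0,c_L)$.
\end{theorem}

One would like to remove the word ``almost''. For the local equation in higher dimensions, this was achieved by Mari\c s \cite{Maris} in dimension at least three, and by Gui, Lai, Qin and Wei \cite{GLQW} in the plane, after the almost everywhere result in \cite{BR}. The proof in \cite{GLQW} relies on a classification of the stable solutions of an ODE, for which no nonlocal counterpart is available. For \eqref{TW}, the results in \cite{dLLM22,dLLM24} combine a Pohozaev identity with $L^\infty$-bounds. For integrable potentials, the best statement that we know is the following.

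\begin{theorem}[Theorem 1.4 in \cite{dLLM24}]\label{thm:old}
Let $c\in(0,\sqrt2)$. Suppose that $\W\in L^1(\R)$, $\W\geq0$, $\wh\W\geq0$, and $\W\geq\sigma>0$ on $(-\tau,\tau)$. Suppose that $\wh\W\in W^{1,\infty}(\R)$, and that either $\wh\W\in W^{2,\infty}(\R)$ or $\xi\wh\W'$ is bounded and a.e.\ continuous. If $\wh\W'(\xi)\geq-m\xi$ for a.e.\ $\xi>0$, where $m\in[0,1)$, and
\[
\tau\sqrt{8+2c^2}<\pi,\qquad m\Big(1+\frac{c^2}4\Big)\sec\Big(\frac\tau2\sqrt{8+2c^2}\Big)<\tau\sigma,
\]
then \eqref{TW} has a gray soliton.
\end{theorem}

There is a companion result for potentials with a Dirac mass at the origin \cite[Corollary 1.3]{dLLM24}. Both require $m<1$, which forces $c_L=\sqrt2$. In particular, neither applies when the dispersion relation has a roton below the sound line.

In this paper we give three existence criteria that need no $L^\infty$-bound as an input and no differentiability of $\wh\W$. The first one allows an arbitrary interaction length, and the second one contains Theorem~\ref{thm:old}.

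\subsection{Hypotheses and main results}
\subsubsection{Existence results}

Let $\W^+$ be the positive part of $\W$. Each of our existence results uses just one of the following hypotheses.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $\wh\W\geq0$, and $\xi\mapsto\wh\W(\xi)/\xi^3$ is nonincreasing on $(0,\infty)$.
\item\label{H2} $\W^+(\R\setminus\{0\})\leq1$ and $\int_\R x^2\,d\W^+(x)\leq1$.
\item\label{H3} $-c^2/2\leq\wh\W\leq5c^2/2$ on $\R$.
\end{enumerate}
Hypothesis \ref{H1} is invariant under dilations of $\W$. It holds whenever $\wh\W$ is nonnegative and nonincreasing on $(0,\infty)$, and it implies that $c_L>0$. Our main result is as follows.

\begin{theorem}\label{thm:A}
Assume that $\W$ satisfies \ref{H1}.
\begin{enumerate}
\item For every $c\in[0,c_L)$, equation \eqref{TW} has a dark soliton $u$ such that $\eta$ is even and integrable, and $\wh\eta>0$ on $\R$. Moreover, $|u(0)|<|u(x)|<\sqrt2$ for all $x\neq0$. The soliton is gray if $c>0$. It is real and odd, hence black, if $c=0$.
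\item If $c>c_L$, no dark soliton satisfies $\wh\eta\geq0$. The same is true for $c=c_L$, provided that $c_L<\sqrt2$ or that $\wh\W$ is Lipschitz near the origin.
\end{enumerate}
\end{theorem}

The proof starts from the fact that $\eta$ solves a homogeneous quadratic equation, whose kernel in Fourier variables is nonnegative under \ref{H1}. We solve it by a fixed point argument among positive measures. Cones of positive functions were used to construct solitary waves by Benjamin, Bona and Bose \cite{BBB}. Here the cone is in frequency space, where it also provides the compactness: a positive definite solution can neither split nor develop a long plateau (Lemma~\ref{lem:loc}).

The next result imposes no sign or monotonicity on $\wh\W$.

\begin{theorem}\label{thm:B}
Assume that $\W$ satisfies \ref{H2}. Then $c_L=\sqrt2$, and \eqref{TW} has a gray soliton for every $c\in(0,\sqrt2)$.
\end{theorem}

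If $\W\geq0$ and $\wh\W(\xi)\geq1-\xi^2/2$, Fatou's lemma applied to $\xi^{-2}\int(1-\cos(\xi x))d\W(x)$ gives $\int x^2d\W\leq1$. Hence, for repulsive potentials, \ref{H2} is \emph{equivalent} to $c_L=\sqrt2$. The potentials in Theorem~\ref{thm:old} satisfy $\wh\W\geq1-m\xi^2/2$. Thus that theorem remains true if one keeps only $\W\geq0$ and this lower bound, with $m\leq1$.

\begin{theorem}\label{thm:C}
Let $c\in(0,c_L)$ be such that \ref{H3} holds. Then \eqref{TW} has a gray soliton.
\end{theorem}

For instance, if $\W\geq0$ and $\wh\W\geq0$, every speed in $[\sqrt{2/5},c_L)$ is attained. Theorems~\ref{thm:B} and~\ref{thm:C} are proved with the mountain pass functional of \cite{dLLM22}. We bound its Palais--Smale sequences by inequalities of Ambrosetti--Rabinowitz type \cite{AR}. For Theorem~\ref{thm:C} we also replace $\wh v$ by $|\wh v|$, in the spirit of the Fourier rearrangements in \cite{BL,LS}.

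\begin{remark}
We do not prove that every $c\in(0,c_L)$ is attained under \ref{H0} alone. This remains open, even if $\wh\W\geq0$. Our hypotheses also do not cover all the signed potentials allowed in \cite[Corollary 1.3]{dLLM24}. Finally, Theorem~\ref{thm:A}(ii) does not exclude solitons above the Landau speed, whose existence is conjectured in \cite{dLDLM,dLLM24}. It shows that $\wh\eta$ would have to take values outside $[0,\infty)$.
\end{remark}

\subsubsection{Nonlocal-to-local limit}

The convergence of mountain pass solitons to the local soliton is proved in \cite[Theorem 1.6]{dLLM24}, uniformly on compact sets. For the solitons in Theorem~\ref{thm:A}, the density converges uniformly on the whole line.

\begin{theorem}\label{thm:limit}
Let $c\in[0,\sqrt2)$. Let $\W_n$ satisfy \ref{H0} and \ref{H1}, with $\wh\W_n$ uniformly bounded and $\wh\W_n\to1$ locally uniformly. Then $c<c_L(\W_n)$ for large $n$. If $u_n$ is any dark soliton of $(S(\W_n,c))$ with $\wh\eta_n\geq0$, then $\eta_n\to\boldsymbol\eta_c$ in $W^{2,\infty}(\R)$.
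\end{theorem}

\subsection{Examples and applications}

We apply these results to the five families of potentials considered in \cite{dLLM24}. The Gaussian, nematic and van der Waals potentials are given, respectively, by
\begin{equation}\label{ex1}
\wh\W(\xi)=e^{-\lambda^2\xi^2},\qquad
\wh\W(\xi)=\frac1{1+\lambda^2\xi^2},\qquad
\wh\W(\xi)=\frac\beta{\beta-2\lambda}\Big(1-\frac{2\lambda\beta}{\xi^2+\beta^2}\Big),
\end{equation}
where $\lambda>0$ in the first two cases, while $\beta>0$ and $\lambda<\beta/2$ in the third.

\begin{corollary}\label{cor:1}
For the potentials in \eqref{ex1}, and for all values of the parameters, \eqref{TW} has a dark soliton with $\wh\eta\geq0$ if and only if $0\leq c<c_L$.
\end{corollary}

In the Gaussian and nematic cases, $c_L=\sqrt2$ for $\lambda\leq1/\sqrt2$. For larger $\lambda$, the value of $\lambda^2c_L^2$ is $1+\ln(2\lambda^2)$ and $2\sqrt2\lambda-1$, respectively. The conditions obtained from Theorem~\ref{thm:old} for these two families in \cite{dLLM24} require $\lambda<1/3$.

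\begin{corollary}\label{cor:2}
Let $\lambda>0$. Equation \eqref{TW} has a gray soliton in each of the following cases.
\begin{enumerate}
\item $\W=2\delta_0-\frac12(\delta_\lambda+\delta_{-\lambda})$ and $c\in(0,\sqrt2)$.
\item $\W=\frac1{2\lambda}\mathbf 1_{[-\lambda,\lambda]}$, with $\lambda\leq\sqrt3$ and $c\in(0,\sqrt2)$.
\item $\W=\frac1{2\lambda}\mathbf 1_{[-\lambda,\lambda]}$ and $2/3\leq c<c_L$.
\end{enumerate}
\end{corollary}

Case (i) was obtained for small $\lambda$ in \cite{dLLM22}, and case (ii) for almost every $c$.

\subsubsection*{Organization of the paper}
Section~\ref{sec:density} reduces \eqref{TW} to an equation for $\eta$. Theorems~\ref{thm:A} and~\ref{thm:limit} are proved in Section~\ref{sec:positive}. Section~\ref{sec:PS}, which is independent of the previous two, contains the proofs of Theorems~\ref{thm:B} and~\ref{thm:C}. The examples are checked in Section~\ref{sec:examples}.

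\section{The equation for the density}\label{sec:density}

In this section and the next, a \emph{potential} is a real, even, finite measure. The normalization $\wh\W(0)=1$ is needed only where we invoke a theorem of the introduction. We set
\[
w=\wh\W,\qquad L(\xi)=\xi^2+2w(\xi)-c^2.
\]
If $c<c_L$, then $L(\xi)\geq\ell(1+\xi^2)$ for some $\ell>0$.

Let $\boX$ be the space of real functions of the form $\eta(x)=\int e^{ix\xi}d\mu(\xi)$, where $\mu$ is a complex measure with $\int(1+\xi^2)d|\mu|<\infty$. We call $\mu$ the \emph{spectral measure} of $\eta$. We write $\eta\in\boX_+$ if $\mu\geq0$. In that case $\mu$ and $\eta$ are even, and $|\eta|\leq\eta(0)$. The space of continuous functions vanishing at infinity is denoted by $C_0$.

\begin{definition}
Given $\eta\in\boX$, set $V=\W*\eta$ and define $K$ by
\begin{equation}\label{eq:eta}
-\eta''+2V-c^2\eta=2V\eta+2K.
\end{equation}
We say that $\eta$ is a \emph{profile} if
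\begin{gather}
K'=V\eta',\label{eq:K}\\
4(1-\eta)K=(\eta')^2+c^2\eta^2.\label{eq:first}
\end{gather}
\end{definition}

By \eqref{eq:eta} and \eqref{eq:K}, both sides of \eqref{eq:first} have the same derivative. So \eqref{eq:first} only fixes a constant of integration.

If $u\in\boE(\R)$ solves \eqref{TW}, then $\eta\in H^k(\R)$ for all $k$, and \eqref{eq:eta} and \eqref{eq:first} hold with $K=|u'|^2$; see \cite[Lemma 2.1]{dLLM24}. Multiplying \eqref{TW} by $\bar u'$ and taking real parts gives \eqref{eq:K}. Thus $\eta$ is a profile. The converse is as follows.

\begin{lemma}\label{lem:u}
Let $\eta\in C_0$ be a profile. Then \eqref{TW} has a solution $u$ with $|u|^2=1-\eta$ and $|u'|^2=K$, which is real if $c=0$. In particular $\eta\leq1$, and $\eta<1$ if $c>0$.
\end{lemma}

\begin{proof}
Take $x_0$ with $\eta(x_0)<1$. Let $u$ solve the linear equation $u''+icu'+Vu=0$, with
\[
u(x_0)=\sqrt{1-\eta(x_0)},\qquad u'(x_0)=\frac{-\eta'(x_0)+ic\eta(x_0)}{2u(x_0)}.
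\]
Set $\tilde\eta=1-|u|^2$ and $\tilde K=|u'|^2$. The function $\Im(\bar uu')-c\tilde\eta/2$ is constant and vanishes at $x_0$. Therefore
\[
-\tilde\eta''=2\tilde K+c^2\tilde\eta-2V(1-\tilde\eta),\qquad \tilde K'=V\tilde\eta'.
\]
Hence $(\tilde\eta,\tilde\eta',\tilde K)$ and $(\eta,\eta',K)$ solve the same linear system of ODEs. They agree at $x_0$ by \eqref{eq:first}, so they coincide. Finally, \eqref{eq:first} rules out $\eta=1$ when $c>0$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $c<c_L$. Then $1/L$ is the Fourier transform of a function $\boL\in W^{1,1}(\R)$. Moreover:
\begin{enumerate}
\item There is $\delta_*>0$ such that every profile with $\|\eta\|_{W^{1,\infty}}\leq\delta_*$ is zero.
\item If $\eta\in C_0$ is a profile, then $\eta\in W^{1,1}(\R)$, and the solution in Lemma~\ref{lem:u} lies in $\boE(\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $L=(1+\xi^2)(1+r)$, where $r=(2w-c^2-1)/(1+\xi^2)$ is the transform of an integrable function. Since $1+r$ does not vanish, Wiener's lemma shows that $1/(1+r)$ is the transform of a finite measure. Then $\boL$ is the convolution of this measure with $e^{-|x|}/2$.

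A profile satisfies $\eta=\boL*F$, with $F=2V\eta+2K$. If $\|\eta\|_{L^\infty}\leq1/2$, then \eqref{eq:first} gives $\|\eta\|_{W^{1,\infty}}\leq C\|F\|_{L^\infty}\leq C\|\eta\|_{W^{1,\infty}}^2$. This proves (i).

For (ii), set $p=|\eta|+|\eta'|$ and $k=|\boL|+|\boL'|$, and fix $\ve>0$ with $\ve\|k\|_{L^1}\leq1/2$. The functions $V$ and $\eta'$ belong to $C_0$, the latter because $\eta''$ is bounded. By \eqref{eq:first}, there is $R$ such that $|F|\leq C\mathbf 1_{[-R,R]}+\ve p$. Thus
\[
p\leq Ck*\mathbf 1_{[-R,R]}+\ve k*p.
\]
Since $p$ is bounded, iterating this inequality gives $p\in L^1(\R)$. Then $\eta\in H^1(\R)$, and $K\in L^1(\R)$ by \eqref{eq:first}.
\end{proof}

We now pass to Fourier variables. By \eqref{eq:eta} and \eqref{eq:K}, the derivative of $-\eta''+2V-c^2\eta$ is $2V'\eta+4V\eta'$. After symmetrization, this shows that the spectral measure of a profile satisfies
\begin{equation}\label{eq:fourier}
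\int\vp\,L\,d\mu=\kappa\iint\vp(\xi_1+\xi_2)\,b(\xi_1,\xi_2)\,d\mu(\xi_1)d\mu(\xi_2),\quad\text{for all }\vp\in C_c(\R\setminus\{0\}),
\end{equation}
with $\kappa=1$ and
\[
b(\xi_1,\xi_2)=\frac{(\xi_1+2\xi_2)w(\xi_1)+(2\xi_1+\xi_2)w(\xi_2)}{\xi_1+\xi_2}.
\]
Other values of $\kappa$ will arise from an approximation. The next lemma explains the exponent in \ref{H1}.

\begin{lemma}\label{lem:b}
Assume \ref{H1}, and let $\xi_1+\xi_2\neq0$. Then $b(\xi_1,\xi_2)\geq0$. The inequality is strict if $w(\min\{|\xi_1|,|\xi_2|\})>0$.
\end{lemma}

\begin{proof}
If $\xi_1\xi_2\geq0$, then $b\geq w(\xi_1)+w(\xi_2)$. Otherwise, by symmetry we may take $\xi_1=ts$ and $\xi_2=-s$, with $s>0$ and $t>1$. Then
\[
(t-1)\,b=(2t-1)w(s)-(2-t)w(ts).
\]
The claim is clear for $t\geq2$. For $t<2$, use $w(ts)\leq t^3w(s)$ and the identity
\[
2t-1-t^3(2-t)=(t-1)^3(t+1).\qedhere
\]
\end{proof}

\section{Solitons with positive Fourier transform}\label{sec:positive}

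All the potentials in this section satisfy \ref{H1}. Convergence of measures is understood against bounded continuous functions.

\subsection{Localization and compactness}

Consider $\eta_n\in\boX_+\cap C_0$, with spectral measures $\mu_n$ such that
\begin{equation}\label{moments}
\sup_n\int(1+\xi^2)\,d\mu_n<\infty,\qquad\mu_n\to\mu.
\end{equation}
For any real numbers $x_n$, the measures $e^{ix_n\xi}\mu_n$ are tight. So a subsequence converges to the spectral measure of some $\tilde\eta\in\boX$, and $\eta_n(\cdot+x_n)\to\tilde\eta$ in $C^1_{\rm loc}(\R)$. We call any such $\tilde\eta$ a \emph{translated limit}.

\begin{lemma}\label{lem:loc}
Let $c<c_L$, and assume \eqref{moments}. Suppose that:
\begin{enumerate}
\item The measure $\mu$ satisfies \eqref{eq:fourier} with $\kappa=1$, and the spectral measure of each translated limit satisfies \eqref{eq:fourier} with some $\kappa\in[0,1]$.
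\item For some $\delta>0$, every translated limit with $\|\tilde\eta\|_{L^\infty}\leq\delta$ is zero.
\end{enumerate}
Then $\eta_n(x)\to0$ as $|x|\to\infty$, uniformly in $n$. In particular, $\eta_n$ converges uniformly on $\R$ to a function in $\boX_+\cap C_0$.
\end{lemma}

\begin{proof}
Otherwise there is $\delta'\in(0,\delta]$ such that, along a subsequence,
\[
x_n:=\max\{x:|\eta_n(x)|\geq\delta'\}\to\infty.
\]
Let $\eta^1$ and $\eta^2$ be translated limits associated with $x_n$ and $2x_n$, along a common subsequence. Then $|\eta^1(0)|=\delta'$. Also $\|\eta^2\|_{L^\infty}\leq\delta'$, so $\eta^2=0$ by (ii).

Let $\mu^1$ be the spectral measure of $\eta^1$. For $\alpha\in\R$ and $0\leq\vp\in C_c(\R)$, we have
\begin{align*}
0&\leq\int\vp\,\big(1-\sqrt2\cos(x_n\xi+\alpha)\big)^2d\mu_n\\
&=\int\vp\,\big(2-2\sqrt2\cos(x_n\xi+\alpha)+\cos(2x_n\xi+2\alpha)\big)d\mu_n
\ \longrightarrow\ 2\int\vp\,d\mu-2\sqrt2\,\Re\Big(e^{i\alpha}\int\vp\,d\mu^1\Big).
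\end{align*}
Hence $\mu^1=g\mu$, with $|g|\leq1/\sqrt2$.

Let $\Lambda$ be the $\mu$-essential supremum of $|g|$ on $\R\setminus\{0\}$. If $\xi_1+\xi_2\neq0$, at least one of $\xi_1,\xi_2$ is nonzero, so that $|g(\xi_1)g(\xi_2)|\leq\Lambda/\sqrt2$ almost everywhere. Since $b\geq0$, assumption (i) gives
\[
\Big|\int\vp Lg\,d\mu\Big|\leq\frac\Lambda{\sqrt2}\iint\vp(\xi_1+\xi_2)\,b\,d\mu\,d\mu=\frac\Lambda{\sqrt2}\int\vp L\,d\mu,
\]
for all $0\leq\vp\in C_c(\R\setminus\{0\})$. As $L>0$, we infer that $\Lambda\leq\Lambda/\sqrt2$, that is, $\Lambda=0$. Thus $\mu^1$ is carried by the origin, and $\eta^1$ is a constant of modulus $\delta'$. This contradicts (ii).
\end{proof}

\begin{lemma}\label{lem:depth}
Let $\eta\in\boX_+\cap C_0$ be a nonzero profile, and set $a=\eta(0)$. Then $0<a\leq1$ and
\begin{equation}\label{depth}
(c_L^2-c^2)(1-a)^2\leq c^2a\,(3/2-a).
\end{equation}
\end{lemma}

\begin{proof}
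The bound $a\leq1$ comes from Lemma~\ref{lem:u}. Let $A=\int L\,d\mu$, so that $A\geq(c_L^2-c^2)a$. Since $\eta''(0)\leq0$, we have $2V(0)\leq A+c^2a$. Evaluating \eqref{eq:eta} at the origin then gives $(1-a)A\leq c^2a^2+2K(0)$. Multiply by $1-a$, and use that $4(1-a)K(0)=c^2a^2$ by \eqref{eq:first}.
\end{proof}

\begin{proposition}\label{prop:compact}
Let $c<c_L(\W)$. Let $\W_n$ be potentials such that $\wh\W_n$ is uniformly bounded and converges locally uniformly to $\wh\W$. Then $c_L(\W_n)\to c_L(\W)$. If $\eta_n\in\boX_+\cap C_0$ is a nonzero profile for $\W_n$, then a subsequence converges in $W^{2,\infty}(\R)$ to a nonzero profile $\eta\in\boX_+\cap C_0$ for $\W$.
\end{proposition}

\begin{proof}
The infima defining $c_L(\W_n)$ are attained in a fixed compact set, which gives the first claim.

By Lemma~\ref{lem:depth}, $\mu_n(\R)\leq1$. Hence $|V_n|\leq\|\wh\W_n\|_{L^\infty}\leq C$, and the solutions $u_n$ in Lemma~\ref{lem:u} satisfy $|u_n|^2\leq2$. Since
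\[
(e^{icx/2}u_n)''=-(V_n+c^2/4)\,e^{icx/2}u_n,
\]
the functions $u_n'$, and thus $K_n$, are uniformly bounded. By \eqref{eq:eta}, so are $\eta_n''$ and $\int\xi^2d\mu_n=-\eta_n''(0)$. Therefore \eqref{moments} holds for a subsequence. It also follows that $\eta_n'$, $V_n'$, $K_n'=V_n\eta_n'$ and $\eta_n'''$ are uniformly bounded.

If $\tilde\eta$ is a translated limit, then $V_n(\cdot+x_n)\to\W*\tilde\eta$ locally uniformly, by tightness. The functions $K_n(\cdot+x_n)$ converge locally uniformly too, up to a subsequence. Passing to the limit in \eqref{eq:eta}--\eqref{eq:first}, we see that $\tilde\eta$ is a profile for $\W$. This is assumption (i) of Lemma~\ref{lem:loc}. Assumption (ii) follows from Lemma~\ref{lem:small}(i), because
\[
\|\tilde\eta'\|_{L^\infty}^2\leq2\|\tilde\eta\|_{L^\infty}\|\tilde\eta''\|_{L^\infty}\leq C\|\tilde\eta\|_{L^\infty}.
\]
Thus $\eta_n$ converges uniformly to a profile $\eta\in\boX_+\cap C_0$. The convergence holds in $W^{2,\infty}(\R)$ by interpolation. Finally, \eqref{depth} keeps $\eta_n(0)$ away from zero.
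\end{proof}

\subsection{Existence for regular potentials}

\begin{proposition}\label{prop:regular}
Assume that $w=\ve_0+w_0$, where $\ve_0>0$ and $w_0\in C_c^\infty(\R)$ satisfies \ref{H1}. If $c<c_L$, there is a nonzero profile in $\boX_+\cap C_0$.
\end{proposition}

\begin{proof}
\emph{Step 1. The quadratic term.} The function $\omega=(\xi w)'$ is the Fourier transform of a finite measure $\Omega$, and
\[
b(\xi_1,\xi_2)=2w(\xi_1)+2w(\xi_2)-\int_0^1\omega\big(t\xi_1-(1-t)\xi_2\big)dt.
\]
Thus $b$ extends to a bounded continuous function on $\R^2$. Lemma~\ref{lem:b}, applied to $w_0$, gives $b\geq3\ve_0$. For $\eta\in\boX$, set
\begin{align}
B(\eta)(x)&=\iint e^{ix(\xi_1+\xi_2)}\,b\,d\mu\,d\mu\notag\\
&=4V(x)\eta(x)-\int_0^1\!\!\int\eta(x-ty)\,\eta(x+(1-t)y)\,d\Omega(y)\,dt.\label{Bphys}
\end{align}
In particular, $\|B(\eta)\|_{L^\infty}\leq C\|\eta\|_{L^\infty}^2$, and $B(\eta)\in C_0$ if $\eta\in C_0$.

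\emph{Step 2. A fixed point.} For $M\geq1$, let $\mathcal C_M$ be the set of even probability measures $\sigma$ with $\int\xi^2d\sigma\leq M$. It is convex and compact. For an even measure $\sigma\geq0$, define the even measure $T(\sigma)\geq0$ by
\[
\int\vp\,dT(\sigma)=\iint\frac{\vp(\xi_1+\xi_2)}{L(\xi_1+\xi_2)}\,b(\xi_1,\xi_2)\,d\sigma(\xi_1)d\sigma(\xi_2),
\]
and let $\lambda(\sigma)$ be its total mass. For $\sigma\in\mathcal C_M$, we have $\int(1+\xi^2)dT(\sigma)\leq C_1$, where $C_1$ does not depend on $M$.

To bound $\lambda(\sigma)$ from below, split $[-\sqrt{2M},\sqrt{2M}]$ into $N\leq4\sqrt M$ disjoint intervals $I_j$ of length at most one. Their union has $\sigma$-measure at least $1/2$. Since $\sigma$ is even,
\[
(\sigma\otimes\sigma)\{|\xi_1+\xi_2|\leq1\}\geq\sum_j\sigma(I_j)\sigma(-I_j)=\sum_j\sigma(I_j)^2\geq\frac1{4N}.
\]
Hence $\lambda(\sigma)\geq c_1/\sqrt M$, where $c_1>0$ does not depend on $M$. Fix $M$ such that $1+C_1\sqrt M/c_1\leq M$.

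For $\ve\in(0,1]$, let $G_\ve$ be the centered Gaussian measure of variance $\ve^2$. The map $\sigma\mapsto G_\ve*T(\sigma)/\lambda(\sigma)$ is continuous and sends $\mathcal C_M$ into itself. By the Schauder--Tychonoff theorem, it has a fixed point $\sigma_\ve$. Since $T$ is quadratic, the measure $\mu_\ve=\sigma_\ve/\lambda(\sigma_\ve)$ satisfies $\mu_\ve=G_\ve*T(\mu_\ve)$. The associated function $\eta_\ve\in\boX_+$ therefore solves
\begin{equation}\label{approx}
\eta_\ve(x)=e^{-\ve^2x^2/2}\,\big(\boL*B(\eta_\ve)\big)(x).
\end{equation}
In particular $\eta_\ve\in C_0$. Moreover, $\eta_\ve(0)\geq1/C_1$, and $\int(1+\xi^2)d\mu_\ve$ is bounded independently of $\ve$.

\emph{Step 3. The limit $\ve\to0$.} Choose $\ve_n\to0$ such that \eqref{moments} holds. The Gaussian factor in \eqref{approx} is $\ve$-Lipschitz. By \eqref{Bphys} and dominated convergence, each translated limit thus satisfies
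\[
\tilde\eta=\kappa\,\boL*B(\tilde\eta),\qquad\text{where }\kappa=\lim e^{-\ve_n^2x_n^2/2}\in[0,1]
\]
along a subsequence. Here $\kappa=1$ if $x_n=0$. This gives assumption (i) of Lemma~\ref{lem:loc}. It also gives $\|\tilde\eta\|_{L^\infty}\leq C\|\tilde\eta\|_{L^\infty}^2$, and hence assumption (ii).

We obtain $\eta\in\boX_+\cap C_0$ with $\eta(0)\geq1/C_1$ and $\eta=\boL*B(\eta)$. So \eqref{eq:eta} holds with $K=B(\eta)/2-V\eta\in C_0$. By the definition of $b$, we have $B(\eta)'=2V'\eta+4V\eta'$, which is \eqref{eq:K}. Finally, the two sides of \eqref{eq:first} differ by a constant and both vanish at infinity.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:A} and~\ref{thm:limit}}

\begin{lemma}\label{lem:strict}
Assume that $w(0)=1$. Let $c\geq0$, and let $u$ be a dark soliton with $\wh\eta\geq0$. Then $L\wh\eta$ coincides a.e.\ with a continuous function that is positive on all of $\R$.
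\end{lemma}

\begin{proof}
We have $L\wh\eta=\wh F$, where $F=2V\eta+2|u'|^2\in L^1(\R)$. Since $w\geq0$, Plancherel's identity gives $\wh F(0)>0$. Choose $r>0$ such that $\wh F$ and $w$ are positive on $[-r,r]$. From $F'=2V'\eta+4V\eta'$ we get, for every $\xi\neq0$,
\[
\wh F(\xi)=\frac1{2\pi}\int_\R b(\xi-s,s)\,\wh\eta(\xi-s)\,\wh\eta(s)\,ds.
\]
Suppose that $\wh F>0$ on $(-R,R)$ for some $R\geq r$. Then $\wh\eta>0$ a.e.\ on this interval. If $0<|\xi|<R+r$, Lemma~\ref{lem:b} shows that the integrand is nonnegative, and that it is positive for $s$ in a subset of $(-r,r)$ of positive measure. Hence $\wh F>0$ on $(-R-r,R+r)$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(i) We approximate $\W$ by regular potentials. Let $\varrho_n$ be a smooth probability density supported in $[1,1+1/n]$. Let $\zeta\in C_c^\infty(\R)$ be even, nonincreasing on $(0,\infty)$, and equal to $1$ near the origin. Set
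\[
w_n(\xi)=\frac1n+\zeta(\xi/n)\int w\big(\max\{t|\xi|,1/n\}\big)\varrho_n(t)\,dt.
\]
The integral is constant near the origin, and it is smooth elsewhere because it is a multiplicative convolution. Truncating near the origin, averaging dilations and multiplying by $\zeta(\cdot/n)$ all preserve \ref{H1}. So $w_n$ is as in Proposition~\ref{prop:regular}. Moreover, $w_n$ is uniformly bounded and converges to $w$ locally uniformly.

Propositions~\ref{prop:regular} and~\ref{prop:compact} now provide a nonzero profile $\eta\in\boX_+\cap C_0$ for $\W$. By Lemmas~\ref{lem:u} and~\ref{lem:small}, it is integrable and comes from a dark soliton $u$, which is gray if $c>0$. By Lemma~\ref{lem:strict}, $\wh\eta>0$ on $\R$. Therefore $|\eta(x)|<\eta(0)\leq1$ for $x\neq0$, which gives the bounds on $|u|$. If $c=0$, then $u$ is real, and $u(0)=0$ by \eqref{depth}. Since $u''+Vu=0$ with $V$ even, $u$ is odd.

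(ii) Let $u$ be a dark soliton with $\wh\eta\geq0$. Lemma~\ref{lem:strict} gives $L>0$ a.e., so that $c\leq c_L$. If $c=c_L$, then $L(\xi_0)=0$ for some $\xi_0\geq0$, and $\xi_0>0$ when $c_L<\sqrt2$. We claim that $L(\xi)\leq C(\xi-\xi_0)$ for $\xi$ slightly larger than $\xi_0$. If $\xi_0>0$, this follows from $w(\xi)\leq(\xi/\xi_0)^3w(\xi_0)$. If $\xi_0=0$, it follows from the Lipschitz assumption. By Lemma~\ref{lem:strict} again, $\wh\eta\notin L^2(\R)$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Apply Proposition~\ref{prop:compact} with $\W=\delta_0$. Every subsequence of $\eta_n$ has a further subsequence converging in $W^{2,\infty}(\R)$ to a nonzero even profile $\eta\in C_0$. For this potential, $K=\eta^2/2$ by \eqref{eq:K} and \eqref{eq:first}. Hence $-\eta''+(2-c^2)\eta=3\eta^2$. The only nonzero even solution of this ODE in $C_0$ is \eqref{local}.
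\end{proof}

\section{Bounded Palais--Smale sequences}\label{sec:PS}

\subsection{The variational setting}

Let $c\in(0,c_L)$. On the open set $\mathcal O=\{v\in H^1(\R):v<1\}$, we write $\rho=1-v$ and $\eta=2v-v^2$. The functional introduced in \cite{dLLM22} is
\[
J(v)=\frac12\int_\R(v')^2+\frac14\int_\R(\W*\eta)\eta-\frac{c^2}8\int_\R P(v),\qquad P(s)=\Big(\frac1{1-s}-(1-s)\Big)^2.
\]
It is of class $C^1$, and its critical points solve
\[
-\rho''+\frac{c^2}4(\rho^{-3}-\rho)=\rho\,(\W*\eta).
\]
A nonzero critical point yields the gray soliton $u=\rho e^{i\theta}$, with $\theta'=c\eta/(2\rho^2)$.

We will use the function $R(s)=sP'(s)-3P(s)+4s^2$. For $|s|<1$,
\begin{equation}\label{series}
P(s)=4s^2+\sum_{m\geq3}(m+1)s^m,\qquad R(s)=\sum_{m\geq4}(m-3)(m+1)s^m.
\end{equation}
Set $Q(v)=\frac1{2\pi}\int L|\wh v|^2$, so that $Q(v)\geq\ell\|v\|_{H^1}^2$. If $\|v\|_{L^\infty}\leq1/2$, then
\begin{equation}\label{near0}
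|J(v)-Q(v)/2|+|J'(v)v-Q(v)|\leq C\|v\|_{L^\infty}\|v\|_{L^2}^2.
\end{equation}
If $\rho$ attains its minimum at $x_0$, then $\rho(x)^2\leq2\rho(x_0)^2+2\|v'\|_{L^2}^2|x-x_0|$. Integrating $P(v)$ near $x_0$, we find that
\begin{equation}\label{blowup}
J(v)\to-\infty\quad\text{as }\inf\rho\to0,\text{ uniformly on bounded subsets of }H^1(\R).
\end{equation}

Choose a nondecreasing $\psi\in C^1(\R)$ with $\psi(t)=t$ for $t\geq0$ and $\psi(t)=-1$ for $t\leq-2$. Define $I=\psi\circ J$ on $\mathcal O$, and $I=-1$ elsewhere. By \eqref{blowup}, $I$ is constant near each point of $\partial\mathcal O$, so it is $C^1$ on $H^1(\R)$. Let $\Gamma$ be the set of paths in $H^1(\R)$ joining $0$ to $2e^{-|x|}\notin\mathcal O$. By \eqref{near0},
\[
\gamma=\inf_{p\in\Gamma}\max_{t\in[0,1]}I(p(t))>0.
\]
The quantitative mountain pass theorem \cite[Theorem 2.8]{Willem} states that, for any $p_n\in\Gamma$ with $\max I\circ p_n\to\gamma$, there are $v_n$ with $I(v_n)\to\gamma$, $I'(v_n)\to0$ and $\operatorname{dist}(v_n,p_n([0,1]))\to0$. For large $n$, we thus have $v_n\in\mathcal O$ and
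\begin{equation}\label{PS}
J(v_n)\to\gamma,\qquad J'(v_n)\to0,\qquad\operatorname{dist}\big(v_n,p_n([0,1])\big)\to0.
\end{equation}

\begin{lemma}\label{lem:PS}
If a sequence satisfying \eqref{PS} is bounded in $H^1(\R)$, then \eqref{TW} has a gray soliton.
\end{lemma}

\begin{proof}
By \eqref{blowup}, $\rho_n\geq\delta$ for some $\delta>0$. If $\|v_n\|_{L^\infty}\to0$ along a subsequence, then \eqref{near0} gives $Q(v_n)\to0$ and $J(v_n)\to0$, which is impossible. After translations and an extraction, $v_n$ therefore converges weakly in $H^1(\R)$, and locally uniformly, to some $v\in\mathcal O$ with $v(0)\neq0$. Since $\W*\eta_n\rightharpoonup\W*\eta$ in $L^2(\R)$, we can pass to the limit in $J'(v_n)\vp$ for $\vp\in C_c^\infty(\R)$. Hence $J'(v)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Let $\nu$ be the restriction of $\W^+$ to $\R\setminus\{0\}$. By \ref{H2},
\[
\wh\W(\xi)\geq1-\int(1-\cos(\xi y))\,d\nu(y)\geq1-\xi^2/2,
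\]
so that $c_L=\sqrt2$. Let $c\in(0,\sqrt2)$. We will test $J'(v)$ with a direction that dilates $v$ where the density is below one, and dilates $\eta$ where it is above one.

For $s<1$, write $\rho=1-s$ and $\eta=\eta(s)=2s-s^2$. Define
\[
\Theta(s)=\begin{cases}s,&s\geq0,\\ \eta/(2\rho),&s<0,\end{cases}
\qquad h=3\eta-4\rho\,\Theta,\qquad N=3P-\Theta P'.
\]
Then $0<\Theta'\leq1$, and $\|\Theta(v)\|_{H^1}\leq\|v\|_{H^1}$. A direct computation gives
\begin{equation}\label{AR}
8\big(3J(v)-J'(v)\Theta(v)\big)=\int_\R\big(12-8\Theta'(v)\big)(v')^2+2\int_\R(\W*\eta)\,h(v)-c^2\int_\R N(v).
\end{equation}
For $s\geq0$, we have $h=2s+s^2$ and $N=4s^2-R$. For $s<0$, we have
\[
h=\eta,\qquad N=k\eta^2,\qquad12-8\Theta'=4\rho^2k,\qquad\text{where }k=\frac{2\rho^2-1}{\rho^4}\in(0,1).
\]
In particular, both $\eta$ and $h$ are increasing in $s$. Finally, set $U=2s^4$ for $s\geq0$, and $U=\eta^2-N\geq0$ for $s<0$.

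\begin{lemma}\label{lem:two}
There is a function $\Phi\in C^1((-\infty,1))$, with $\Phi(0)=0$ and $(\Phi')^2\leq12-8\Theta'$, such that for all $s,t<1$,
\begin{equation}\label{two}
\big(\eta(s)-\eta(t)\big)\big(h(s)-h(t)\big)\leq\big(\Phi(s)-\Phi(t)\big)^2+U(s)+U(t).
\end{equation}
\end{lemma}

\begin{proof}
For $s\geq0$, let $\Phi(s)=2s$, so that $(\Phi')^2=12-8\Theta'$. For a negative argument, we use the parameter $z\in(0,1)$ defined by
\[
\beta:=-\eta=\frac{2z}{(1-z)^2},\qquad\text{so that}\qquad\sqrt k=\frac{1-z^2}{1+z^2}.
\]
We then set $\Phi=-\phi$, where $\phi=(1-z^2)\beta$. We have
\[
0<\frac{d\phi}{d\beta}=\frac{(1+2z-z^2)(1-z)}{1+z}\leq\sqrt k,
\]
because $(1+z)^2-(1+2z-z^2)(1+z^2)=z^2(1-z)^2$. Hence $(\Phi')^2\leq4\rho^2k$, as required. We also record that
\begin{equation}\label{phi}
\beta-\phi=\frac{2z^3}{(1-z)^2},\qquad\phi^2-N=\frac{4q\,z^4}{(1-z)^2},\qquad\text{where }q=\frac{(1+z)^2(2+z^2)}{(1+z^2)^2}.
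\end{equation}
Clearly $q\geq2$. Moreover, $q\geq3$ for $z\geq1/3$, since $(1+z^2)^2(q-3)=(1-z)(2z^3+3z-1)$. We now check \eqref{two} in three cases.

If $s,t\geq0$, its left-hand side equals $4(s-t)^2-(s^2-t^2)^2$, and the inequality is clear.

If $s,t<0$, then $0\leq\phi\leq\beta$ and $\phi^2\geq N$ give
\[
(\beta_s-\beta_t)^2-(\phi_s-\phi_t)^2\leq(\beta_s^2-\phi_s^2)+(\beta_t^2-\phi_t^2)\leq U(s)+U(t).
\]

If $s\geq0>t$, let $\beta,\phi,z,N$ correspond to $t$. The left-hand side of \eqref{two} is $(2s+\beta)^2-s^4$, so we must show that $4s(\beta-\phi)\leq3s^4+\phi^2-N$. By \eqref{phi}, this reads
\[
8sz^3\leq3s^4(1-z)^2+4qz^4.
\]
For $z\geq2/3$, it holds because $4qz\geq8$ and $s<1$. For $z\leq2/3$, we have $(1-z)^2q^3\geq3$, as one sees by treating $z\leq1/3$ and $z\geq1/3$ separately. The arithmetic-geometric mean inequality then yields
\[
3s^4(1-z)^2+3\cdot\frac{4q}3z^4\geq4sz^3\Big(\frac{64}9(1-z)^2q^3\Big)^{1/4}\geq8sz^3.\qedhere
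\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Since $\W$ is even and has total mass one, for $f,g\in L^2(\R)$,
\begin{equation}\label{dirichlet}
2\int_\R(\W*f)g=2\int_\R fg-\iint\big(f(x)-f(x-y)\big)\big(g(x)-g(x-y)\big)dx\,d\W(y).
\end{equation}
Take $f=\eta(v)$ and $g=h(v)$. The last integrand is nonnegative and vanishes at $y=0$, so replacing $\W$ by $\nu$ can only increase the double integral. We then use \eqref{two}, hypothesis \ref{H2}, and the bound $\|\vp-\vp(\cdot-y)\|_{L^2}\leq|y|\|\vp'\|_{L^2}$, to obtain
\[
2\int_\R(\W*\eta)h(v)\geq2\int_\R\eta\,h(v)-\int_\R\Phi'(v)^2(v')^2-2\int_\R U(v).
\]
By \eqref{AR} and Lemma~\ref{lem:two},
\[
8\big(3J(v)-J'(v)\Theta(v)\big)\geq\int_\R G(v),\qquad\text{where }G=2\eta h-2U-c^2N.
\]
For $s<0$, we have $G=(2-c^2)N\geq(2-c^2)P$. For $s\in[0,1)$, \eqref{series} gives $R\geq5s^4$ and $P\leq8s^2+R$, while
\[
G=(2-c^2)(4s^2-3s^4)+c^2(R-3s^4)\geq(2-c^2)s^2+\tfrac25c^2R.
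\]
Thus $P\leq CG$ on $(-\infty,1)$, with $C$ depending only on $c$. Since also $s^2\leq P(s)$, any sequence satisfying \eqref{PS} obeys
\begin{equation}\label{Pbound}
\|v_n\|_{L^2}^2\leq\int_\R P(v_n)\leq C(1+\|v_n\|_{H^1}).
\end{equation}

It remains to bound $v_n'$. By \eqref{dirichlet} with $f=g=\eta$, and since $\nu(\R)\leq1$,
\[
\int_\R(\W*\eta)\eta\geq\int_\R(\nu*\eta)\eta\geq-2\int_\R(\nu*\eta^+)\eta^-\geq-10\|v\|_{L^2}^2.
\]
In the last step we used $\eta^+\leq\min\{1,2|v|\}$ and $\eta^-\leq2|v|+v^2$. The definition of $J$ and \eqref{Pbound} now give $\|v_n\|_{H^1}^2\leq C(1+\|v_n\|_{H^1})$. We conclude by Lemma~\ref{lem:PS}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

For $v\in H^1(\R)$, let $v^\sharp$ be the function with Fourier transform $|\wh v|$. The map $v\mapsto v^\sharp$ is continuous on $H^1(\R)$, and it fixes $0$ and $2e^{-|x|}$. It satisfies
\[
Q(v^\sharp)=Q(v),\qquad\|v\|_{L^\infty}\leq v^\sharp(0)=\|v^\sharp\|_{L^\infty},\qquad\big|\wh{v^m}\big|\leq\wh{(v^\sharp)^m}\quad(m\geq1).
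\]
If $\|v\|_{L^\infty}<1$, then by \eqref{series},
\begin{align*}
J(v)=\frac12Q(v)&-\frac1{2\pi}\int_\R\Big(\wh\W+\frac{c^2}2\Big)\wh v\,\overline{\wh{v^2}}
-\frac1{2\pi}\int_\R\Big(\frac{5c^2}8-\frac{\wh\W}4\Big)\big|\wh{v^2}\big|^2\\
&-\frac{c^2}8\sum_{m\geq5}(m+1)\,\wh{v^m}(0).
\end{align*}
Both weights are nonnegative by \ref{H3}. Therefore $J(v^\sharp)\leq J(v)$ if $v^\sharp\in\mathcal O$, while $I(v^\sharp)=-1$ otherwise. In both cases $I(v^\sharp)\leq I(v)$. We may thus replace each path $p_n$ by $p_n^\sharp$, and obtain a sequence satisfying \eqref{PS} of the form
\[
v_n=f_n+r_n,\qquad\wh f_n\geq0,\qquad\|r_n\|_{H^1}\to0.
\]
Since $\|f_n\|_{L^\infty}=f_n(0)\leq1+o(1)$, both $f_n$ and $v_n$ are uniformly bounded. Since $\int_\R f_n^5\geq0$, it follows that
\begin{equation}\label{fifth}
\int_\R v_n^5\geq-C\|r_n\|_{L^2}\big(\|v_n\|_{L^2}+\|f_n\|_{L^2}\big)\geq-C(1+\|v_n\|_{L^2}).
\end{equation}
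On the other hand, for every $s<1$,
\[
R(s)-5s^4-12s^5=\frac{s^6(12s^2-31s+21)}{(1-s)^3}\geq0,
\]
as the quadratic factor has negative discriminant. Using the upper bound in \ref{H3} again, we get, for all $v\in\mathcal O$,
\[
3J(v)-J'(v)v=\frac12Q(v)+\frac{c^2}8\int_\R R(v)-\frac14\int_\R(\W*v^2)v^2\geq\frac12Q(v)+\frac{3c^2}2\int_\R v^5.
\]
Together with \eqref{PS} and \eqref{fifth}, this gives $Q(v_n)\leq C(1+\|v_n\|_{H^1})$. Hence $v_n$ is bounded in $H^1(\R)$, and Lemma~\ref{lem:PS} completes the proof.\qed

\section{Proofs of the examples}\label{sec:examples}

\begin{proof}[Proof of Corollary~\ref{cor:1}]
The three functions in \eqref{ex1} are smooth and positive. The first two are nonincreasing on $(0,\infty)$, and so is the third when $\lambda\leq0$. When $0<\lambda<\beta/2$, the function
\[
\frac{\wh\W(\xi)}{\xi^2}=\frac\beta{\beta-2\lambda}\Big(1+\frac{\beta(\beta-2\lambda)}{\xi^2}\Big)\frac1{\xi^2+\beta^2}
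\]
is decreasing. So \ref{H1} holds in every case, and both parts of Theorem~\ref{thm:A} apply.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:2}]
In case (i), $\W^+=2\delta_0$, and \ref{H2} is trivial. The rectangular potential is a probability measure with second moment $\lambda^2/3$, so \ref{H2} holds in case (ii). Both cases follow from Theorem~\ref{thm:B}. In case (iii), $\wh\W(\xi)=\sin(\lambda\xi)/(\lambda\xi)$ takes values in $[-2/9,1]$. Thus \ref{H3} holds for $c\geq2/3$, and Theorem~\ref{thm:C} applies.
\end{proof}

\end{document}
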